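# A Single Scaling Group for the Refined Similarity Hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Sreenivasan, Nelkin and Cao proposed that dissipation and enstrophy govern two independent scaling groups in turbulence. We prove that the groups coincide. In any homogeneous incompressible field, the moments of order $q>1/2$ of the two locally averaged quantities agree within a factor that depends only on $q$, for every averaging window and Reynolds number. The threshold $1/2$ is sharp. In the inertial range the two random variables themselves merge, at a rate that we bound, so the transverse refined similarity hypothesis reduces to Kolmogorov's. Circulation brings no exponents beyond those of velocity increments. For isotropic fields, all one-dimensional surrogates of the dissipation share its exponent $\tau_q$, $q>1$, whenever $\tau_q>-\min(1,q-1)$. Below $\tau_q=-1$, an explicit field shows that longitudinal and transverse surrogates can scale differently.

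---

A basic question about small-scale turbulence is how many independent sets of exponents it has. Kolmogorov's refined similarity hypothesis (RSH) [1] provides one, by tying velocity increments to the locally averaged dissipation. Chen, Sreenivasan, Nelkin and Cao [2] found that the transverse increments in their simulations followed the locally averaged enstrophy instead. They proposed a transverse hypothesis (RSHT), and suggested that two sets of exponents describe increments, dissipation, enstrophy and circulation. We show in this Letter that incompressibility forces these two sets to be the same. The proofs use no closure and no model of the vortex structures. They also identify a setting, that of measurements along a line, in which a second set of exponents is kinematically possible.

We first fix the notation. Let $\mathbf u$ be a statistically homogeneous, divergence-free random field in three dimensions. We assume that $\langle|\nabla\mathbf u|^2\rangle$ and all moments of $|\mathbf u|$ are finite, and write $\|X\|_q=\langle|X|^q\rangle^{1/q}$. The probability space is the space of fields, so translations preserve these norms. If $S$ and $W$ are the symmetric and antisymmetric parts of $\partial_ju_i$, the dissipation, the enstrophy and their mean are

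$$\varepsilon=2\nu|S|^2,\qquad \Omega=\nu|\boldsymbol\omega|^2=2\nu|W|^2,\qquad E=\tfrac12(\varepsilon+\Omega)=\nu|\nabla\mathbf u|^2 .$$

Homogeneity gives $\langle\varepsilon\rangle=\langle\Omega\rangle$. A subscript $r$ denotes the average over a cube of side $r$. We put $\rho_j=2^{-j}r$ and

$$D_p(r)=\sup_{|\mathbf y|=r}\|\mathbf u(\mathbf y)-\mathbf u(0)\|_p,\qquad \eta=\Big(\frac{\nu^3}{\langle\varepsilon\rangle}\Big)^{1/4},\qquad \lambda=\Big(\frac{\nu\langle|\mathbf u|^2\rangle}{\langle\varepsilon\rangle}\Big)^{1/2}.$$

For the longitudinal and transverse increments, RSH and RSHT read

$$\delta u_r=\beta_1(r\varepsilon_r)^{1/3},\qquad \delta v_r=\beta_2(r\Omega_r)^{1/3}.\tag{1}$$

Each $\beta$ is independent of the local average that it multiplies, and its law does not depend on $r$.

Exponents refer to a family of fields with scaling ranges $\ell\le r\le L$, where $\ell\ge\eta$ and $L/\ell\to\infty$:

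$$\langle\varepsilon_r^q\rangle\asymp\langle\varepsilon\rangle^q(r/L)^{\tau_q},\qquad \langle\Omega_r^q\rangle\asymp\langle\varepsilon\rangle^q(r/L)^{o_q}.\tag{2}$$

Here $\asymp$ means that the ratio of the two sides lies between positive constants. These constants, like $c$ and $C$ below, depend neither on $r$ nor on the member of the family. By Eqs. (1) and (2), the absolute moments of the increments have exponents $\zeta_p^L=p/3+\tau_{p/3}$ and $\zeta_p^T=p/3+o_{p/3}$.

Whether $o_q$ differs from $\tau_q$ has been disputed since Ref. [2]. Nelkin [3] showed that $o_2=\tau_2$ if the inertial-range pressure spectrum stays finite at infinite Reynolds number. He *et al.* [4] found that $\langle\Omega^n\rangle/\langle\varepsilon^n\rangle$ is bounded for cylindrical vortices, and conjectured the same for vortices of any shape. On the other side, Iyer *et al.* [5] concluded from simulations up to $R_\lambda=1300$ that the exponents remain unequal at all finite Reynolds numbers. A small gap is also reported in Ref. [6], and a recent multifractal model treats longitudinal and transverse intermittency as distinct [7].

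Our first result proves the conjecture of Ref. [4] and extends it to every local average. A *window* is any compactly supported probability measure $\mu$, and $\varepsilon_\mu=\int\varepsilon\,d\mu$. It may represent a cube, a smooth filter, a piece of a plane, a segment or a point. For a point, the result is a statistical form of the classical inequalities of Korn and of Calderón and Zygmund. To cover all windows with one constant, we regard the velocity on the whole window as a single vector in a Hilbert space.

**Theorem 1.** *There is an absolute constant $C$ such that, for every field, every window and every $q>1/2$,*

$$K_q^{-1}\|\varepsilon_\mu\|_q\le\|\Omega_\mu\|_q\le K_q\|\varepsilon_\mu\|_q,\qquad K_q=C\max\Big\{2q-1,\frac1{2q-1}\Big\}^2.\tag{3}$$

*The dependence on $q$ is optimal up to the value of $C$. No such two-sided bound holds for $0<q\le1/2$.*

*Proof.* Let $p=2q$ and $m_p=\max\{p-1,1/(p-1)\}$. We use two classical facts [8].

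- The operators $P_{jk}=\partial_j\partial_k\Delta^{-1}$ have norm at most $Cm_p$ on $L^p(\mathbb R^3)$.
- By the Marcinkiewicz–Zygmund theorem, a bounded operator on scalar $L^p$ extends with the same norm to functions with values in a Hilbert space.

For a compactly supported $H^1$ vector field $\mathbf V$ with components in a Hilbert space, Fourier transformation gives

$$\partial_jV_i=2P_{jk}W_{ik}[\mathbf V]+P_{ij}\,\nabla\!\cdot\!\mathbf V=2P_{jk}S_{ik}[\mathbf V]-P_{ij}\,\nabla\!\cdot\!\mathbf V .$$

Hence, with $M$ standing for either $S$ or $W$,

$$\|\nabla\mathbf V\|_{L^p}\le Cm_p\big(\|M[\mathbf V]\|_{L^p}+\|\nabla\!\cdot\!\mathbf V\|_{L^p}\big).\tag{4}$$

Take the Hilbert space to be $L^2(\mu)$, and let $\mathbf U(\mathbf x)$ be the function $\mathbf y\mapsto\mathbf u(\mathbf x+\mathbf y)$. By Fubini's theorem, $\mathbf U$ is almost surely locally $H^1$. It is homogeneous and divergence-free, it has finite moments, and at the origin

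$$\nu|\nabla\mathbf U|^2=E_\mu,\qquad 2\nu|S[\mathbf U]|^2=\varepsilon_\mu,\qquad 2\nu|W[\mathbf U]|^2=\Omega_\mu .$$

Apply Eq. (4) to $\mathbf V=\chi(\mathbf x/R)\mathbf U$, where $\chi$ is a fixed smooth cutoff. Take the $p$-th norm over the ensemble and divide by the $L^p$ norm of $\chi(\cdot/R)$. The terms in which a derivative falls on $\chi$ are $O(\|\mathbf U\|_p/R)$. Letting $R\to\infty$ gives $\|\nabla\mathbf U\|_p\le Cm_p\|M[\mathbf U]\|_p$, that is,

$$\|E_\mu\|_q\le Cm_p^2\min\{\|\varepsilon_\mu\|_q,\|\Omega_\mu\|_q\}.\tag{5}$$

Since $\varepsilon_\mu$ and $\Omega_\mu$ are at most $2E_\mu$, Eq. (3) follows.

For optimality, take a vortex $\mathbf u=g(s)(-y,x,0)$ with $s^2=x^2+y^2$, repeated periodically and shifted at random. Then $\varepsilon=\nu(sg')^2$ and $\Omega=\nu(2g+sg')^2$. As in Ref. [4], we use a power-law profile. Let $g=\max(s,h)^{-1/q}$ for $s\le1$, with a fixed cutoff on $1\le s\le2$.

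In the annulus $h<s<1$ we have $\Omega=(2q-1)^2\varepsilon$. The integral of $\varepsilon^q$ over it grows like $\ln(1/h)$, while the other regions contribute $O(1)$ to both moments. Thus $\|\Omega\|_q/\|\varepsilon\|_q\to(2q-1)^2$ as $h\to0$. This proves the optimality of $K_q$ and the failure at $q=1/2$.

For $q<1/2$, let $g=1$ on $s\le1$, falling linearly to zero at $s=1+h$, and set $\nu=1$. In the layer, $\varepsilon\asymp\Omega\asymp h^{-2}$. Inside it, $\varepsilon=0$ and $\Omega=4$. For $h\le r\le1/4$, therefore,

$$\langle\varepsilon_r^q\rangle\asymp r(hr)^{-q},\qquad\langle\Omega_r^q\rangle\asymp1+r(hr)^{-q}.$$

These moments have the different slopes $1-q$ and $0$ on the range $h\le r\le h^{q/(1-q)}$, which spans arbitrarily many decades. ∎

For $q>1/2$, either law in Eq. (2) thus implies the other, with $o_q=\tau_q$. Even without power laws, the mean logarithmic slopes of the two moments between scales $r_1<r_2$ differ by at most

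$$\frac{2q\ln K_q}{\ln(r_2/r_1)}.$$

This allows a gap over a short range, such as the factor of three used in Ref. [2]. It excludes a gap that persists as the range grows.

In the inertial range we can compare the random variables themselves. The starting point is the identity behind the Poisson equation for the pressure,

$$\varepsilon-\Omega=2\nu\,\partial_i\partial_j\big[(u_i-c_i)(u_j-c_j)\big],\tag{6}$$

which holds for any constant vector $\mathbf c$. It underlies Refs. [3,5], and a familiar consequence is that $\varepsilon-\Omega$ vanishes as a distribution when $\nu\to0$ at bounded energy. We need a bound at each order and scale, for cubes with sharp edges.

**Theorem 2.** *For every field and every $r$,*

$$\langle|\varepsilon_r-\Omega_r|\rangle\le C\,\langle\varepsilon\rangle\,\lambda/r .\tag{7}$$

*If, moreover, $q\ge1$, $\eta\le\ell\le r$ and*

$$D_{2q}(\rho)\le B\,(\rho\|E_\rho\|_q)^{1/3}\quad\text{for }\ell\le\rho\le r,\tag{8}$$

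*then*

$$\|\varepsilon_r-\Omega_r\|_q\le C(1+B^2)\,\frac\ell r\,\|E_\ell\|_q .\tag{9}$$

*The constants $C$ are absolute.*

*Proof.* Take a Whitney partition of unity of the open cube [9]. Its functions $\chi$ are smooth and nonnegative. Those of generation $j\ge0$ have the following properties.

- Each is supported in a ball of radius $2\rho_j$, within a distance $C\rho_j$ of the boundary.
- Each satisfies $|\nabla\nabla\chi|\le C\rho_j^{-2}$.
- There are at most $C4^j$ of them.

For each $\chi$, use Eq. (6) with $\mathbf c$ equal to the velocity at the center of its ball. A vector of length at most $2\rho_j$ is a sum of two vectors of length $\rho_j$, so $\|\mathbf u-\mathbf c\|_{2q}\le2D_{2q}(\rho_j)$ on that ball. Two integrations by parts and Minkowski's inequality give

$$\Big\|\int\chi\,(\varepsilon-\Omega)\,d\mathbf x\Big\|_q\le C\nu\rho_jD_{2q}(\rho_j)^2 .$$

We use this for $j\le J$. The remaining functions sum to at most one, and $C4^J$ cubes of side $\rho_J$ cover their supports. There we use $|\varepsilon-\Omega|\le2E$. Adding the pieces and dividing by $r^3$, we obtain for every $J\ge0$ and $q\ge1$

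$$\|\varepsilon_r-\Omega_r\|_q\le\frac Cr\Big[\rho_J\|E_{\rho_J}\|_q+\nu\sum_{j=0}^J\frac{D_{2q}(\rho_j)^2}{\rho_j}\Big].\tag{10}$$

For $q=1$ we have $D_2\le2\|\mathbf u\|_2$, so the bracket is at most $\langle\varepsilon\rangle(\rho_J+8\lambda^2/\rho_J)$. If $r\ge\lambda$, the choice $\lambda\le\rho_J<2\lambda$ gives Eq. (7). If $r<\lambda$, Eq. (7) follows from $|\varepsilon_r-\Omega_r|\le 2E_r$.

For Eq. (9), choose $\ell\le\rho_J<2\ell$. Subdividing cubes shows that $\langle\varepsilon\rangle\le\|E_{\rho_j}\|_q\le\|E_{\rho_J}\|_q$ for $j\le J$. By Eq. (8),

$$\nu D_{2q}(\rho_j)^2/\rho_j\le B^2\eta^{4/3}\rho_j^{-1/3}\|E_{\rho_J}\|_q .$$

Because $\eta\le\rho_J$, the sum over $j\le J$ is at most $CB^2\rho_J\|E_{\rho_J}\|_q$. Finally, $\|E_{\rho_J}\|_q\le8\|E_\ell\|_q$ by covering. ∎

Equation (7) settles the orders that Theorem 1 leaves out, provided that $\lambda/L\to0$, as it does at high Reynolds number. Fix $t=r/L$. For $0<q\le1$,

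$$|\langle\varepsilon_r^q\rangle-\langle\Omega_r^q\rangle|\le\langle|\varepsilon_r-\Omega_r|\rangle^q=o(\langle\varepsilon\rangle^q).$$

If both laws (2) hold, then $t^{\tau_q}\asymp t^{o_q}$ for all $0<t<1$, and so $o_q=\tau_q$.

The same conclusion holds for $q<0$ if both laws also hold at some lower order. In that case $\varepsilon_r/\langle\varepsilon\rangle$ and $\Omega_r/\langle\varepsilon\rangle$ stay away from zero in probability, and their $q$-th powers are uniformly integrable. By Eq. (7), the difference of these powers tends to zero in the mean.

We now return to the similarity hypotheses. Condition (8) is much weaker than Eq. (1). Suppose that each component of the increment has the form $\beta\,(\rho\,\Omega_\rho^\alpha\varepsilon_\rho^{1-\alpha})^{1/3}$, with $0\le\alpha\le1$ and $\|\beta\|_{6q}$ bounded. This covers RSH, RSHT and the mixed hypothesis left open in Ref. [2]. Hölder's inequality then gives Eq. (8), with no independence assumption. Equations (2), (5) and (9) yield

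$$\frac{\|\varepsilon_r-\Omega_r\|_q}{\|\varepsilon_r\|_q}\le C\Big(\frac\ell r\Big)^{1+\tau_q/q},\qquad q\ge1.\tag{11}$$

Under RSH the exponent is $\zeta^L_{3q}/q$. Whenever it is positive, $\langle\Omega_r^q\rangle/\langle\varepsilon_r^q\rangle\to1$ as $r/\ell\to\infty$, so the prefactors agree as well. The mixture $\Omega_r^\alpha\varepsilon_r^{1-\alpha}$ lies between $\varepsilon_r$ and $\Omega_r$, and therefore obeys the same bound. All these hypotheses thus become Kolmogorov's deep in the inertial range.

In particular, RSH and RSHT together imply $\zeta_p^T=\zeta_p^L$. For $p\ge3$ with $\zeta_p^L>0$, and $\beta$'s with finite moments, they imply

$$\langle|\delta v_r|^p\rangle/\langle|\delta u_r|^p\rangle\to\langle|\beta_2|^p\rangle/\langle|\beta_1|^p\rangle .$$

RSHT therefore cannot explain an asymptotic difference between the two kinds of increment.

Circulation is the last quantity on the list of Ref. [2]. It has been reported to be bifractal, in contrast to the increments [10], whereas two-dimensional simulations link it closely to the transverse increments [11]. Let $\Gamma_r$ be the circulation around a square of side $r$, and let $G_p(r)$ be the largest value of $\|\Gamma_r\|_p$ over the three coordinate orientations. Bounding circulation by increments is elementary (compare the appendix of Ref. [11]). We prove the converse, using a dyadic decomposition in the spirit of Eyink's treatment of structure functions [12].

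**Theorem 3.** *For every field, every $r$ and every $p\ge1$, with an absolute constant $C$,*

$$\frac{G_p(r)}{2r}\le D_p(r)\le C\sum_{j=-\infty}^{\infty}\min(1,2^j)\,\frac{G_p(\rho_j)}{\rho_j}.\tag{12}$$

*Proof.* The first inequality follows by pairing opposite sides of the square.

For the second, let $\phi_j$ be the uniform probability density on the centered cube of side $\rho_j$, and put $\psi_j=\phi_j-\phi_{j-1}$. Then

$$\phi_j*\phi_j-\phi_{j-1}*\phi_{j-1}=\psi_j*(\phi_j+\phi_{j-1}).\tag{13}$$

The field $\phi_j*\phi_j*\mathbf u$ tends to $\mathbf u$ in the $p$-th norm as $j\to\infty$. Its increments over a distance $r$ have norm at most $C2^j\|\mathbf u\|_p$, which vanishes as $j\to-\infty$. The increment of $\mathbf u$ is therefore the sum of the increments of $\psi_j*\mathbf v^{(j)}$, where $\mathbf v^{(j)}=(\phi_j+\phi_{j-1})*\mathbf u$.

Let $\Phi_j$ be the decaying solution of $-\Delta\Phi_j=\psi_j$. Since $\psi_j$ is bounded, $\Phi_j$ is locally $H^2$. Since $\psi_j$ has compact support and no monopole or dipole moment, $\nabla\Phi_j=O(|\mathbf x|^{-4})$ and $\nabla\nabla\Phi_j=O(|\mathbf x|^{-5})$. By scaling,

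$$\|\nabla\Phi_j\|_{L^1}\le C\rho_j,\qquad\|\nabla\nabla\Phi_j\|_{L^1}\le C.$$

Incompressibility gives the Biot–Savart formula

$$\psi_j*v^{(j)}_i=\partial_k\Phi_j*\big(\partial_iv^{(j)}_k-\partial_kv^{(j)}_i\big).$$

A shift by $r$ changes $\nabla\Phi_j$ by at most $C\min(r,\rho_j)$ in $L^1$. The $j$-th increment thus has norm at most

$$C\min(r,\rho_j)\big(\|\phi_j*\boldsymbol\omega\|_p+\|\phi_{j-1}*\boldsymbol\omega\|_p\big).$$

By Stokes' theorem, each component of $\phi_j*\boldsymbol\omega$ is an average of circulations around squares of side $\rho_j$, divided by $\rho_j^2$. Its norm is at most $G_p(\rho_j)/\rho_j^2$. Summation gives Eq. (12). ∎

To pass to exponents, let $0<s<1$. By Eq. (12), if either $D_p(r)$ or $G_p(r)/r$ is at most $Ar^s$ for all $r$, then the other is at most $CAr^s$. A matching lower bound on $G_p$ passes directly to $D_p$.

Conversely, suppose also that $D_p(r)\ge cAr^s$. For a large fixed $N$, the terms with $|j|>N$ in Eq. (12) supply less than half of this. Hence $G_p(\rho_j)\ge c'Ar^{1+s}$ for some $|j|\le N$. Subdividing the square gives $G_p(2^{-N}r)\ge16^{-N}G_p(\rho_j)$, which is the matching lower bound on a range shifted by a fixed factor.

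Thus, if the vector increment has exponent $\zeta_p\in(0,p)$ in this sense, the circulation has exponent exactly $p+\zeta_p$, and conversely. At orders $p\ge1$, one can be asymptotically bifractal only if the other is.

We turn finally to measurements along a line. A hot wire gives the surrogates

$$\varepsilon_r^L=\frac{15\nu}r\int_0^r(\partial_1u_1)^2dx_1,\qquad\varepsilon_r^T=\frac{15\nu}{2r}\int_0^r(\partial_1u_2)^2dx_1 .$$

The effect of surrogacy has been studied empirically at second order [13]. More generally, let $Q$ be any nonzero, nonnegative quadratic form on traceless matrices, and let $\overline Q_r$ be the average of $\nu Q(\nabla\mathbf u)$ over the same segment. The next result combines Theorem 1 with the classical smoothing property of the X-ray transform [14], which we derive in the form needed. For $q\le2$ it parallels the projection theorem of Hunt and Kaloshin [15].

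**Theorem 4.** *Let the field be isotropic, let $q>1$, and put $\theta=\min(1,q-1)/q$. With constants depending only on $q$ and $Q$,*

$$c\sup_{j\ge0}2^{-j(q-1)/q}\|\varepsilon_{\rho_j}\|_q\le\|\overline Q_r\|_q\le C\sum_{j\ge0}2^{-j\theta}\|\varepsilon_{\rho_j}\|_q .\tag{14}$$

*Proof.* A cube average is an average of parallel line averages. So $\|\overline Q_r\|_q$ bounds the norm of the cube average of $\nu Q(\nabla\mathbf u)$ and, up to a constant, that of its average over the inscribed ball.

By isotropy, the ball average keeps its law when $Q(A)$ is replaced by $Q(RAR^T)$ for any rotation $R$. By Schur's lemma, the mean of these forms over $R$ is $a_1|S|^2+a_2|W|^2$, with $a_1,a_2\ge0$ not both zero. Minkowski's inequality, Theorem 1 for the ball, and a covering of the cube by balls now give $\|\overline Q_r\|_q\ge c\|\varepsilon_r\|_q$.

Next cut the segment into $2^j$ equal parts. Since $(\sum x_i)^q\ge\sum x_i^q$ for $x_i\ge0$, we have

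$$\langle\overline Q_r^{\,q}\rangle\ge2^{-j(q-1)}\langle\overline Q_{\rho_j}^{\,q}\rangle .$$

This proves the lower bound.

For the upper bound it suffices to treat $E$, because $\nu Q\le CE$. Let $\Lambda_{\mathbf e}$ denote averaging over a segment of length $r$ and direction $\mathbf e$. By isotropy, $\|\Lambda_{\mathbf e}E\|_q$ is unchanged if $\mathbf e$ is drawn uniformly and independently of the field. Equation (13) gives, with convergence in the mean,

$$E=\phi_0*E_r+\sum_{j\ge1}\psi_j*(E_{\rho_j}+E_{\rho_{j-1}}).\tag{15}$$

Consider the map $F\mapsto\Lambda_{\mathbf e}\psi_j*F$, from homogeneous scalar fields to random variables depending also on $\mathbf e$. Its norm is at most $2$ at orders $1$ and $\infty$. At order $2$ we use the spectral representation of $F$. We have $|\hat\psi_j(\mathbf k)|^2\le C\rho_j|\mathbf k|$, and the squared multiplier of $\Lambda_{\mathbf e}$ has directional mean

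$$\frac12\int_{-1}^1\Big(\frac{\sin(r|\mathbf k|t/2)}{r|\mathbf k|t/2}\Big)^2dt\le\frac\pi{r|\mathbf k|}.$$

The norm at order $2$ is therefore at most $C2^{-j/2}$. By Riesz–Thorin interpolation, the norm at order $q$ is at most $C2^{-j\theta}$. Apply this to Eq. (15), and then use Eq. (5). ∎

Suppose that the upper bound on $\langle\varepsilon_r^q\rangle$ in Eq. (2) also holds for $r<\ell$. Equation (14) then shows that *every* line surrogate has the exponent $\tau_q$ as long as

$$\tau_q>-\min(1,q-1).\tag{16}$$

For the log-Poisson model [16], where $\tau_q=-2q/3+2-2(2/3)^q$, this holds up to $q\approx3.9$. The corresponding velocity order lies between 11 and 12.

If $\tau_q<1-q$, the lower bound in Eq. (14) makes the normalized line moments diverge at fixed $r/L$ as $L/\ell\to\infty$. Mandelbrot found this divergence for cascades [17]. Thus the threshold in Eq. (16) is sharp for $q\le2$. For $q>2$ there remains the interval $1-q<\tau_q<-1$, and throughout it the two surrogates can separate.

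**Theorem 5.** *Let $q>2$ and $1-q<\sigma<\tau<-1$. There is a bounded, homogeneous, isotropic, incompressible field with finite mean dissipation such that, as $r\to0$,*

$$\langle\varepsilon_r^q\rangle\asymp\langle\Omega_r^q\rangle\asymp\langle(\varepsilon_r^L)^q\rangle\asymp r^\tau,\qquad\langle(\varepsilon_r^T)^q\rangle\asymp r^\sigma .\tag{17}$$

*Proof.* The field consists of thin plates in which the velocity is almost normal to the plate. A line that grazes a plate sees large transverse gradients and small longitudinal ones.

Set $\nu=1$ and $\kappa=(\sigma+1)/(\tau+1)>1$. For plate number $n\ge1$, define $b,h,k,a$ by

$$b=2^{-n},\qquad h=b^\kappa,\qquad k=h^{-2},\qquad a^qb^2h=h^\tau .$$

Let $\chi$ be smooth, supported in $(-1,1)$ and equal to one on $[-\frac12,\frac12]$. Put

$$\Psi=a^{1/2}k^{-2}\chi(x/b)\chi(y/b)\chi(z/h)\sin kx,\qquad\mathbf u=(-\partial_z\Psi,\,0,\,\partial_x\Psi).$$

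Then $|\partial_xu_z|\le Ca^{1/2}$, and all other derivatives are $O(a^{1/2}h)$. On the central box, where the three cutoffs equal one, the only nonzero derivative is $\partial_xu_z=-a^{1/2}\sin kx$. The total dissipation of the plate is $\asymp ab^2h$.

Center plate $n$ at $(4b,0,0)$, so that the plates are disjoint. Repeat the configuration with period $10$ in each direction, and apply a uniform random shift and an independent uniform rotation. The result is homogeneous and isotropic. It is bounded because $a\le h^{-2}$. Its mean dissipation is finite because $ab^2h\le h^{(\tau+q-1)/q}$ is summable.

Each local average in Eq. (17) is a sum of nonnegative contributions $X$ from the separate plates. Its norm lies between the largest of their norms and the sum of their norms. We estimate these by

$$\frac{\langle X\rangle^q}{\mathrm{Prob}(X>0)^{q-1}}\le\langle X^q\rangle\le(\sup X)^{q-1}\langle X\rangle .\tag{18}$$

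Let $\mathbf e$ and $\mathbf e'$ be the longitudinal and transverse directions in the frame of the plates. A chord of a plate in direction $\mathbf e$ has length at most $C\min(b,h/|e_z|)$.

*Cube averages and the longitudinal surrogate.* The squared longitudinal derivative is at most $Ca(e_z^2+h^2)$, so its integral along any chord is at most $Cah$. The contributions to $\varepsilon_r^L$ and to $\varepsilon_r$ therefore both satisfy $X\le Ca\min(1,h/r)$. By isotropy they have the same mean, $\langle X\rangle\asymp ab^2h$. Hence

$$\langle X^q\rangle\le Ch^\tau\min(1,h/r)^{q-1}.$$

Since $1-q<\tau<0$, the $q$-th roots sum to at most $Cr^{\tau/q}$.

For the lower bound, choose the plate with $r\le h<2^\kappa r$. Then $\mathrm{Prob}(X>0)\le Cb^2h$, and Eq. (18) gives $\langle X^q\rangle\ge ch^\tau\asymp r^\tau$. Theorem 1 gives the same law for $\Omega_r$.

*The transverse surrogate.* Condition on the orientation, and put $m=\min(r,b)$. Then $X\le Ca\,r^{-1}\min(m,h/|e_z|)$, and the conditional mean of $X$ is at most $Cab^2h$. Since $|e_z|$ is uniform on $[0,1]$ and $q>2$,

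$$\langle X^q\rangle\le Ch^\tau r^{1-q}\int_0^1\min(m,h/t)^{q-1}dt\le Ch^{\tau+1}m^{q-2}r^{1-q}.$$

Now $h^{\tau+1}=b^{\sigma+1}$. The bound is thus $Cr^\sigma(b/r)^{\sigma+1}$ for $b\ge r$, and $Cr^\sigma(b/r)^{\sigma+q-1}$ for $b\le r$. The $q$-th roots sum to at most $Cr^{\sigma/q}$.

For the lower bound, choose the plate with $r\le b<2r$. Keep only the orientations with

$$|e_z|\le h/(2b),\qquad|e_x|\ge\tfrac12,\qquad|e_z'|\ge\tfrac12 .$$

They have probability at least $ch/b$. On the central box the transverse derivative is $-a^{1/2}e_xe_z'\sin kx$, so the conditional mean of $X$ is at least $cab^2h$. The segment extends at most $b$ along the plate and at most $h$ across it, so it meets the plate with conditional probability at most $Cb^2h$. By Eq. (18), the conditional $q$-th moment is at least $ch^\tau$. Hence

$$\langle X^q\rangle\ge ch^{\tau+1}/b=cb^\sigma\asymp r^\sigma .\qquad∎$$

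This field is kinematic, and we do not claim that Navier–Stokes turbulence contains such plates. It shows that the threshold in Eq. (16) cannot be lowered using homogeneity, isotropy and incompressibility alone. It also shows that unequal surrogate exponents at high order would not be evidence of unequal exponents for dissipation and enstrophy.

In summary, locally averaged dissipation and enstrophy form a single scaling group. Their moments are comparable at every scale and Reynolds number precisely for orders above $1/2$, and their inertial-range exponents agree at all positive orders at which they exist. We have not derived RSH, and our conclusion $\zeta_p^T=\zeta_p^L$ is conditional on Eq. (1). Granted that equation, RSHT reduces to RSH, and the single function $\tau_q$ fixes the exponents of both increments, of dissipation, of enstrophy and, at orders $p\ge1$, of circulation. Any measured gap between the dissipation and enstrophy exponents above order $1/2$ must close as the scaling range lengthens.

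---

[1] A. N. Kolmogorov, J. Fluid Mech. **13**, 82 (1962).

[2] S. Chen, K. R. Sreenivasan, M. Nelkin and N. Cao, Phys. Rev. Lett. **79**, 2253 (1997).

[3] M. Nelkin, Phys. Fluids **11**, 2202 (1999).

[4] G. He, S. Chen, R. H. Kraichnan, R. Zhang and Y. Zhou, Phys. Rev. Lett. **81**, 4636 (1998).

[5] K. P. Iyer, J. Schumacher, K. R. Sreenivasan and P. K. Yeung, New J. Phys. **21**, 033016 (2019).

[6] D. Buaria and K. R. Sreenivasan, arXiv:2204.08132.

[7] D. Buaria, arXiv:2601.12528.

[8] L. Grafakos, *Classical Fourier Analysis*, 3rd ed. (Springer, 2014), Chaps. 5 and 6.

[9] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. VI.

[10] K. P. Iyer, K. R. Sreenivasan and P. K. Yeung, Phys. Rev. X **9**, 041006 (2019).

[11] N. P. Müller and G. Krstulovic, arXiv:2408.00631.

[12] G. L. Eyink, J. Stat. Phys. **78**, 353 (1995).

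[13] J. Cleve, M. Greiner and K. R. Sreenivasan, Europhys. Lett. **61**, 756 (2003).

[14] R. S. Strichartz, Duke Math. J. **48**, 699 (1981).

[15] B. R. Hunt and V. Yu. Kaloshin, Nonlinearity **10**, 1031 (1997).

[16] Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994).

[17] B. B. Mandelbrot, J. Fluid Mech. **62**, 331 (1974).
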